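\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\nul}{\varnothing}
\newcommand{\all}{{+}}
\newcommand{\uu}{{|}}
\newcommand{\rr}{{-}}
\newcommand{\ru}{{\lrcorner}}
\newcommand{\ur}{{\ulcorner}}

\title[Dynamics on the 6-vertex model in the plane]{An irreversible Markov dynamics that preserves the six vertex model on the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the irreversible dynamics of Borodin and Bufetov from the torus to the whole plane. For arbitrary positive weights, it preserves every translation invariant Gibbs measure of the six vertex model on which its jumps are defined. We also prove that the drift of the height function is finite in each ergodic such measure, and that it is nontrivial for all weights.
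\end{abstract}

\maketitle

\section{Introduction}

Few irreversible growth models in $(2+1)$ dimensions have known steady states, and most examples come from dimers. Toninelli \cite{Ton} constructed the dynamics of Borodin--Ferrari \cite{BF} and its square lattice analog in infinite volume, and showed that the ergodic dimer Gibbs measures of non-extremal slope are stationary. See Chhita--Ferrari--Toninelli \cite{CFT} and references therein for the speed of growth.

Borodin--Bufetov \cite{BB} found an irreversible Markov chain that preserves the six vertex model with arbitrary positive weights on a torus. They asked whether it can be defined on the plane so as to preserve the translation invariant Gibbs measures, and they conjectured that its drift is nontrivial. The closest result in this direction is due to Nicoletti--Petrov \cite{NP}. They constructed a similar, but different, dynamics on the plane, proved that it preserves the one-parameter family of KPZ states of the stochastic six vertex model, and computed its drift in these states. Their proof relies on an explicit description of the KPZ states.

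In this work we answer the question of \cite{BB} for all weights and all slopes. Our main result, Theorem \ref{th:main}, states that the dynamics of \cite{BB} exists on the plane and preserves every translation invariant Gibbs measure under which each column of horizontal edges contains both occupied and empty edges. This condition is needed for the jumps to end, and it is also imposed on the torus. We assume nothing about uniqueness, monotonicity, or decay of correlations. In Theorem \ref{th:drift} we show that for any weights the drift takes arbitrarily large values of both signs. We do not compute it explicitly.

The proof is a version of the Mermin--Wagner argument \cite{MW}, \cite{Mer}, with the dynamics in the role of a continuous symmetry. We switch the jump rates off gradually, and show that the resulting error in the stationarity equation is bounded in $L^2$. Since jumps can be long, the cutoff has to depend on the configuration. This idea is due to Richthammer \cite{Ric}, see also Mi\l o\'s--Peled \cite{MP}. In those works the cutoff is controlled by Ruelle bounds or reflection positivity, which we do not have. We show instead that if long jumps could be chained into shortcuts across the plane, then one could cut lines of vertices out of the lattice and gain free energy. The construction of the process uses a comparison of Hammersley type, as in \cite{Ton}.

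\section{Preliminaries}

A \emph{state} is a set of edges of $\Z^2$, called occupied, that form up-right paths. Each vertex has one of the types $\nul,\all,\uu,\rr,\ru,\ur$; the symbol depicts its occupied edges. The types have positive weights $w(\cdot)$, and we set
$$
a=\sqrt{w(\nul)w(\all)},\qquad b=\sqrt{w(\uu)w(\rr)},\qquad c=\sqrt{w(\ru)w(\ur)},
$$
$$
\gamma=\frac{c^2}{ab},\qquad \Delta=\frac{a^2+b^2-c^2}{2ab}.
$$
The \emph{dual} of a state is obtained by exchanging occupied and empty edges.

A probability measure on states is \emph{Gibbs} if its conditional law in any finite box, given the rest, is proportional to the product of the vertex weights. This property depends on $a:b:c$ only. In particular, one may use the \emph{symmetric} weights $a,a,b,b,c,c$.

We call horizontal edges \emph{rungs}. A point $z=(x,y)$ denotes a vertex, the rung from $z$ to $z+e_1$, and the face above this rung. The rungs and faces with a given $x$ form a \emph{column}. Put $Q_n=[-n,n]^2\cap\Z^2$. The \emph{height function} $h$ is defined on faces, up to a constant, as follows: $h(z)-h(z-e_2)$ and $h(z-e_1)-h(z)$ are the occupation numbers of the bottom and left sides of the face $z$. An integer function on a set of faces extends to a height function if and only if
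\begin{equation}\label{eq:lip}
h(x',y')-h(x,y)\le (x-x')_++(y'-y)_+
\end{equation}
on this set (take the minimum of these upper bounds).

The \emph{slope} $p=(s,\rho)$ of an ergodic translation invariant measure consists of the densities of occupied rungs and of occupied vertical edges. Let $\lambda_p(x,y)=sy-\rho x$. The ergodic theorem and \eqref{eq:lip} give
\begin{equation}\label{eq:lln}
n^{-1}\max_{z\in Q_n}|h(z)-h(0)-\lambda_p(z)|\to0\quad\text{in probability}.
\end{equation}
By Birkhoff's theorem, the densities along each column and each row are then almost surely $s$ and $\rho$.

We call a translation invariant measure \emph{nondegenerate} if almost surely each column has both occupied and empty rungs. Equivalently, $0<s<1$ for almost all of its ergodic components. The ergodic components of a translation invariant Gibbs measure are Gibbs \cite[Chapter 14]{Geo}.

Let $Z_N$ be the total weight of all configurations of the edges adjacent to the vertices of $[1,N]^2$, and let $P=\lim N^{-2}\log Z_N$. By tiling with squares, the same sum for an $N'\times N$ rectangle with $N'\le N$ is at most $\exp(PNN'+o(N^2))$. We will use the variational principle \cite[Chapters 3, 4]{Rue}: $P$ is the maximum, over translation invariant measures, of the entropy per vertex plus the mean of $\log w$ at a vertex; the maximum is attained at an ergodic measure; and every maximizer is Gibbs.

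The first part of the next lemma is standard, cf.\ \cite[Chapter 6]{She}, but we include a proof.

\begin{lemma}\label{lem:thermo}
\emph{(a)} Let $\mu$ be an ergodic Gibbs measure with slope in $(0,1)^2$. The weights can be chosen, without changing $a:b:c$, so that any sets $\mathcal A_N$ of configurations on $[1,N]^2$ with $\mu(\mathcal A_N)\ge1/2$ have total weight at least $\exp(PN^2-o(N^2))$.

\emph{(b)} For any weights and any $0<s<1$ we have $P>(1-s)\log w(\uu)+s\log w(\all)$.
\end{lemma}

\begin{proof}
(a) For $p\in[0,1]^2$ let $Z_N(p,\eps)$ be the total weight of the configurations that have a height function within $\eps N$ of $\lambda_p$. Set $S(p)=\inf_\eps\limsup_N N^{-2}\log Z_N(p,\eps)$.

Let $u$ be a continuous piecewise affine function on $[0,1]^2$, with slopes $p_i\in(0,1)^2$ on polygons of areas $A_i$, and let $u_N=Nu(\cdot/N)$. Fix $\delta>0$ and any feasible boundary heights within $o(N)$ of $u_N$. We claim that the configurations with these boundary heights that stay within $\delta N$ of $u_N$ have total weight at least
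\begin{equation}\label{eq:glue}
\exp\Big(N^2\sum_iA_iS(p_i)-o(N^2)\Big).
\end{equation}
Indeed, $u_N$ satisfies \eqref{eq:lip} with a margin of $\beta>0$ times the distance. For small $\eps$ choose $n_i\ge1/\eps$ with $\log Z_{n_i}(p_i,\eps)\ge n_i^2(S(p_i)-\eps)$. Fill the $i$th rescaled polygon, except for the $\eps N$-neighborhood of its boundary, with boxes of side $n_i$ separated by corridors of width $\lceil4\eps n_i/\beta\rceil$. In each box put any configuration counted in $Z_{n_i}(p_i,\eps)$, with height within $2\eps n_i$ of $u_N$. By \eqref{eq:lip}, these data and the boundary heights have a common extension. The boxes miss only $O(\eps)N^2$ vertices, which proves the claim.

Take $u$ close to a linear function, with two slopes alternating in thin strips. Then \eqref{eq:glue} shows that $S$ is concave on $(0,1)^2$. It is also continuous at the boundary points. For example, if $p=(0,\rho)$, the configurations counted in $Z_N(p,\eps)$ have $O(\eps)N^2$ occupied rungs. Their number is thus $\exp(O(\eps\log\frac1\eps)N^2)$, and each has weight $\exp(N^2((1-\rho)\log w(\nul)+\rho\log w(\uu)+O(\eps)))$. The sums that define $S$ at nearby slopes are nonempty parts of this sum.

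Multiply the weight of a vertex by $e^H$ if its right edge is occupied, and by $e^V$ if its upper edge is. This keeps $a:b:c$ and adds $Hs+V\rho$ to $S$. By concavity, we can thus make $S$ maximal at the slope $p$ of $\mu$. Applying \eqref{eq:lln} to an ergodic maximizer in the variational principle, we get $P\le\max S=S(p)$.

By \eqref{eq:lln} and \eqref{eq:glue}, with $\mu$-probability tending to $1$ the partition function with the given boundary heights is at least $\exp(PN^2-o(N^2))$. The weight of a configuration is at least its $\mu$-probability times this partition function. This proves (a).

(b) Clearly $P\ge\log w(\uu)$ and $P\ge\log w(\all)$, so it suffices to show that $P$ exceeds the smaller number. Fix a large integer $L$. Let the $k$th path go from level $y$ to level $y+1$ at an arbitrary position in
\begin{equation}\label{eq:family}
L(2k+y)+\{0,\dots,L-1\}.
\end{equation}
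All such choices give states, and they carry entropy $(\log L)/2L$ per vertex. In the dual states all vertices but a fraction $1/L$ have type $\uu$ or $\all$. Hence
$$
P\ge\min(\log w(\uu),\log w(\all))+\frac{\log L}{2L}-O(1/L).\qedhere
$$
\end{proof}

\section{Description of the dynamics}

We first recall the jumps of \cite{BB}. A rung $z$ is \emph{admissible} if the types of its left and right endpoints appear in the following table.
$$
\begin{array}{l|cccc}
\text{jump to the right}&(\ru,\nul)&(\uu,\nul)&(\ru,\ur)&(\uu,\ur)\\
\text{jump to the left}&(\ur,\all)&(\rr,\all)&(\ur,\ru)&(\rr,\ru)\\ \hline
\text{rate } r(z)&b/a&\gamma&1/\gamma&a/b
\end{array}
$$
Let $z+\ell(z)e_2$ be the first rung above $z$ whose occupation is opposite to that of $z$. The jump reverses the occupation of all edges on the boundary of the $1\times\ell(z)$ rectangle between these two rungs. For other rungs we set $r(z)=\ell(z)=0$. Duality exchanges the two kinds of jumps.

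In terms of heights, let $z=(x,y)$ and $k=h(x,y-1)$. The jumps to the right and to the left replace $h(x,y')$, for all $y'\ge y$, by
\begin{equation}\label{eq:rule}
\max\big(h(x,y'),\,k+1\big)\qquad\text{and}\qquad\min\big(h(x,y'),\,k+y'-y\big),
\end{equation}
respectively. The rate, the kind of the jump, and $k$ are determined by the heights of the six faces that touch the rung $z$. These faces lie in the rows $y-1$ and $y$.

Let $\bar r$ be the largest rate. Attach to each rung an independent Poisson clock of rate $\bar r$, whose rings carry independent uniform marks in $[0,\bar r]$. A ring at $z$ triggers the jump if its mark is less than $r(z)$. For a finite set $\Lambda$, let $h^\Lambda_t$ be the process that starts from $h_0$ and uses only the clocks in $\Lambda$.

Call a clock at $(x,y)\in Q_n$ \emph{inner} if $|x|<n$ and $y>-n$. By a \emph{process in $Q_n$} we mean an evolving height function on $Q_n$ that starts from $h_0$, changes finitely often in finite time, and obeys the inner clocks. Other changes are allowed if each of them affects only the columns $\pm n$, or only an interval of faces in one column that starts at the bottom row and is separated by rungs of equal occupation. For $\Lambda\supset Q_n$, the restriction of $h^\Lambda$ is such a process.

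\begin{lemma}\label{lem:compare}
Let $h_0$ have an ergodic law with $0<s<1$, and fix $T$ and $k$. For each $n$ let $\mathcal H_n$ be a family of processes in $Q_n$. Assume that the variables
$$
\sup_{h\in\mathcal H_n}\ \sup_{t\le T}|h_t(z)-h_0(z)|,\qquad n\ge1,\ z\in Q_n,
$$
are tight. Then, with probability tending to $1$, all processes in $\mathcal H_n$ agree on $Q_k\times[0,T]$.
\end{lemma}

\begin{proof}
Suppose that two processes disagree at $z_0\in Q_k$, and consider the first moment when this happens. If the cause is an inner clock, then by \eqref{eq:rule} they disagreed earlier at one of the six faces that touch its rung. Call this face $z_1$ and repeat, until the cause is a change of the other kind.

We obtain a chain of rings with decreasing times and nonincreasing rows, whose columns change by at most $1$ at each step. The expected number of such chains of length $j$ is at most
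$$
|Q_k|\,3^j\binom{2n+j}{j}\frac{(\bar rT)^j}{j!}.
$$
So for a large constant $C_0$, with probability tending to $1$, all of them are shorter than $C_0\sqrt n$. Our chain then stays in the strip $|x|\le k+C_0\sqrt n$, and it ends with a change that starts at the bottom row.

The intervals of faces changed along the chain cover all rows from $-n$ to $-k$. Let $K=\lfloor\sqrt n/4C_0\rfloor$. Call a row \emph{bad} if, in some process of $\mathcal H_n$ and at some time up to $T$, it meets a vertical interval of $K$ faces in the strip that are separated by rungs of equal occupation. Intervals shorter than $K$ cover at most $n/4+K$ rows, so at least $n/2$ rows are bad.

On the other hand, fix a row and a grid of mesh $\eps K$ in the part of the strip in $Q_n$ within distance $K$ of this row. The grid has a bounded number of points. By tightness, \eqref{eq:lip} and \eqref{eq:lln}, with probability tending to $1$ all processes stay within $O(\eps K)$ of $\lambda_p+\mathrm{const}$ in this region. Since $0<s<1$, the row is then not bad if $\eps$ is small. This estimate is uniform in the row, so the expected number of bad rows is $o(n)$.
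\end{proof}

\begin{theorem}\label{th:exist}
Let $h_0$ be independent of the clocks and have a nondegenerate translation invariant law. Almost surely, for every $z$ and $T$ the trajectory $(h_t^\Lambda(z))_{t\le T}$ is the same for all sufficiently large $\Lambda$. The limit $h_t$ is a Markov process that obeys all the clocks and makes no other changes.
\end{theorem}

\begin{proof}
We may assume that the law is ergodic. Suppose that $h^\Lambda_t(z)>h_0(z)$ for some $t\le T$. The value $h^\Lambda_t(z)$ was first reached at $z$ in a jump to the right, and at that time the face just below the ringing rung had height $h_t^\Lambda(z)-1$. If this exceeds the initial height of that face, repeat the argument. We get
$$
h^\Lambda_t(z)-h_0(z)\le\sup_{k\ge0}\big(\Pi(k)-h_0(z)+h_0(z-ke_2)\big),
$$
where $\Pi(k)$ is the maximal length of a chain of rings in $[0,T]$, at the rungs $z-ie_2$ with $0\le i<k$, that has strictly decreasing rows and times.

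The probability that $\Pi(k)\ge j$ is at most $\binom kj(\bar rT)^j/j!$, so $\Pi(k)=o(k)$ almost surely. Since $s>0$, the supremum is finite, and its law does not depend on $z$. Duality and $s<1$ give a similar lower bound. Hence Lemma \ref{lem:compare} applies to $\{h^\Lambda:\Lambda\supset Q_n\}$, which proves the first claim.

The effect of a given ring on a given face depends on finitely many heights, and distinct rings occur at distinct times. Thus the limit obeys the clocks and makes no other changes. Finally, the state at time $t$ is ergodic, has the same slope, and is independent of the later rings. By Lemma \ref{lem:compare}, $(h_{t+u})_{u\ge0}$ coincides with the process constructed from $h_t$ and these rings. This is the Markov property.
\end{proof}

We denote the resulting dynamics by $\mathcal D$.

\section{Invariance of the Gibbs measures}

We prove Theorem \ref{th:main} through a sequence of lemmas. In all of them $\mu$ is an ergodic Gibbs measure with slope $(s,\rho)\in(0,1)^2$, $\E$ is the expectation over a state $\sigma$ with law $\mu$, and constants do not depend on $n$.

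We view a jump as a pair $J=(\sigma,\sigma')$, \emph{outgoing} for $\sigma$ and \emph{incoming} for $\sigma'$. Let $R(J)$ be the set of vertices of its rectangle, $\ell(J)$ its length, and $r(J)$ its rate. The table shows that $r(J)$ is the product of the symmetric weights of the two bottom vertices after the jump, divided by the same product before it. Let $r^*(J)$ be the product of the symmetric weights of the two top vertices before the jump, divided by the same product after it.

A state has at most one incoming jump with top rung $z$. We denote its value of $r^*$ by $r^*(z)$, and put $r^*(z)=0$ if there is no such jump. Let $\alpha(z)=1$ if exactly one vertical side of the face $z$ is occupied, and $\alpha(z)=0$ otherwise. Let $\varphi(z)$ be $\Delta-b/a$, $a/b-\Delta$, or $0$ if the type of the vertex $z$ is in $\{\nul,\all\}$, $\{\uu,\rr\}$, or $\{\ru,\ur\}$, respectively.

The first lemma is a local form of the computation in \cite[Section 4]{BB}. Identity \eqref{eq:div} is a variant of Sutherland's relation between the transfer matrix and the XXZ Hamiltonian \cite{Sut}.

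\begin{lemma}\label{lem:balance}
For any nonnegative function $F$ of a jump,
\begin{equation}\label{eq:balance}
\E\sum_{J\ \mathrm{outgoing}}r(J)F(J)=\E\sum_{J\ \mathrm{incoming}}r^*(J)F(J).
\end{equation}
Moreover,
\begin{equation}\label{eq:div}
r^*(z)-r(z)=\varphi(z+e_1)-\varphi(z)+\Delta\big(\alpha(z-e_2)-\alpha(z)\big).
\end{equation}
\end{lemma}

\begin{proof}
In each intermediate row of the rectangle, a jump exchanges the types of the two vertices. So it multiplies the weight by $r(J)/r^*(J)$, and \eqref{eq:balance} is the Gibbs property summed over rectangles.

By duality it suffices to check \eqref{eq:div} for an empty rung $z$. Such a rung is the top of an incoming jump exactly when the face below it has an empty left side and an occupied right side. If the endpoints of $z$ have types $(\nul,\nul)$ or $(\uu,\uu)$, both sides of \eqref{eq:div} vanish. The other cases are
$$
\begin{array}{c|ccccccc}
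&(\ru,\nul)&(\uu,\nul)&(\ru,\ur)&(\uu,\ur)&(\nul,\ur)&(\nul,\uu)&(\ru,\uu)\\ \hline
r(z)&b/a&\gamma&1/\gamma&a/b&0&0&0\\
r^*(z)&0&0&1/\gamma&0&b/a&\gamma&a/b\\
\alpha(z-e_2)-\alpha(z)&-1&0&0&-1&1&0&1
\end{array}
$$
and they agree with \eqref{eq:div} because $a/b+b/a-2\Delta=\gamma$.
\end{proof}

Summation by parts gives, for any finitely supported function $U$,
\begin{equation}\label{eq:parts}
\Big|\sum_zU(z)\big(r^*(z)-r(z)\big)\Big|\le C\sum_z\Big(|U(z+e_1)-U(z)|+\alpha(z)|U(z+e_2)-U(z)|\Big).
\end{equation}

Next we introduce a metric in which all jumps are short. A \emph{ladder} is a $1\times k$ rectangle, $k\ge1$, in which one vertical side is fully occupied, the other is empty, and the $k-1$ interior rungs have equal occupation. We write $|Z|=k$ for the length of a ladder $Z$. The rectangle of a jump is a ladder both before and after the jump.

Join two vertices if they are horizontal neighbors or belong to a common ladder, and let $d=d_\sigma$ be the graph distance. It is almost surely finite, since $0<\rho<1$ implies that each row has a face with $\alpha=1$. For a set $X$ of vertices put
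$$
D_n(X)=d(X,\Z^2\setminus Q_n)\le n+1,\qquad \delta_n=D_n(0)/n.
$$
Let $D_n(J)$ denote $D_n(R(J))$ computed in the state before the jump $J$. It vanishes unless $R(J)\subset Q_n$.

\begin{lemma}\label{lem:geometry}
\emph{(a)} A jump changes every distance by at most $2$.

\emph{(b)} The number of maximal ladders within distance $8$ of a given one is bounded by an absolute constant.
\end{lemma}

\begin{proof}
(a) Let $R$ be the rectangle of the jump. Ladders disjoint from $R$ are not affected. Let $Z$ be a ladder in one of the two states that meets $R$. The parts of $Z$ from the top row of $R$ upwards, and from the bottom row of $R$ downwards, are ladders in both states and meet $R$. The other vertices of $Z$ belong to $R$ or are its horizontal neighbors. So all vertices of $Z$ are within distance $1$ of $R$ in both states. In any path, the part from the first to the last step in such ladders can therefore be replaced by at most $3$ steps.

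(b) It suffices to bound the number of maximal ladders that share a row of vertices with a given ladder $Z$ and lie in a given column at most $9$ columns away. In any interval of rows, the numbers of occupied rungs in adjacent columns differ by at most $1$. Hence, within the rows of $Z$, the given column splits into a bounded number of stretches of equal rungs. Along a stretch, the occupation of each of the two vertical lines is monotone, so it changes at most once. A maximal ladder can end only at an end of a stretch or at such a change. Distinct maximal ladders have distinct top rungs and distinct bottom rungs, and at most two of them contain a given face. This proves the bound.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lem:linear}
We have $\kappa:=\limsup_{n\to\infty}\E\delta_n>0$.
\end{lemma}

\begin{proof}
Call an occupied edge from $(x,y)$ to $(x,y+1)$ a \emph{particle} at position $x$ in row $y$. Label the noncrossing up-right paths from left to right, and let $X_k(y)$ be the position of the particle of path $k$ in row $y$. The rows are strictly increasing and interlace:
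\begin{equation}\label{eq:interlace}
\dots\le X_k(y-1)\le X_k(y)\le X_{k+1}(y-1)\le X_{k+1}(y)\le\dots
\end{equation}
Conversely, every such array defines a state. Let the first particle at a nonnegative position in row $0$ have label $0$. By \eqref{eq:lln}, with probability tending to $1$,
\begin{equation}\label{eq:X}
X_k(y)=(k+sy)/\rho+o(n)\quad\text{uniformly in } |k|,|y|\le 2n.
\end{equation}

A \emph{thread} is a sequence of particles in consecutive rows, such that at each step up the label stays the same or decreases by $1$. By \eqref{eq:interlace}, it moves weakly to the right in the first case and weakly to the left in the second. The \emph{cost} of a thread is the total variation of its position. For $0\le i\le j$, one can go from label $k$ in row $y$ to label $k-i$ in row $y+j$ at cost at most
\begin{equation}\label{eq:crude}
2\big(X_{k+j}(y)-X_{k-j}(y)\big),
\end{equation}
by first keeping the label and then decreasing it.

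Assume that $\kappa=0$. We will construct many cheap threads and then remove them.

\emph{Step 1.} Let $W_m$ be the minimum of $|\xi_0|+\sum_{y=1}^{m-1}|\xi_y-\xi_{y-1}|$, where $\xi_y$ is the position of any particle in row $y$. We claim that $W_m/m\to0$ in probability.

Fix $M$ and let $n=Mm$. With probability tending to $1$, each vertex $(0,im)$, $0\le i\le M$, is joined to the complement of $(0,im)+Q_n$ by a path of $o(m)$ steps. A step changes $x$ by at most $1$, so this path exits through the top or the bottom. For each row between its start and its exit, take the particle in the first ladder by which the path crosses this row. These particles have positions $o(m)$ and total variation $o(m)$.

Among the $M$ blocks of $m$ rows between our vertices, at most one is crossed by none of the paths. Indeed, a path that starts between two blocks crosses one of them. By translation invariance, $\limsup_m\mu(W_m>\eps m)\le1/M$ for every $\eps>0$. Since $M$ is arbitrary, the claim follows.

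\emph{Step 2.} Let $\bar m=\lfloor sm\rfloor$. If there is a particle at position $x$ in row $y$, with label $k$, let $\Gamma(x,y)$ be the minimal cost of a thread from it to label $k-\bar m$ in row $y+m$. Otherwise let $\Gamma(x,y)=0$. We claim that $\E\Gamma(0,0)=o(m)$.

Condition on a particle at the origin. The gaps between particles in row $0$ are then stationary and integrable, by Kac's lemma. By \eqref{eq:crude}, the variables $\Gamma(0,0)/m$ are uniformly integrable. So it suffices to prove convergence in probability.

Take an optimal sequence $\xi_y$ from Step 1 and let a thread from the origin follow it: on entering row $y$, it keeps its label if the label of $\xi_y$ is at least as large, and decreases it otherwise. In both cases its new position $x_y$ lies between $x_{y-1}$ and $\xi_y$. Hence
$$
|x_y-x_{y-1}|+|\xi_y-x_y|\le|\xi_y-\xi_{y-1}|+|\xi_{y-1}-x_{y-1}|,
$$
and the cost of this thread is at most $W_m=o(m)$. Fix $\delta\in(0,1)$ and stop the thread in row $m'=\lfloor(1-\delta)m\rfloor$. By \eqref{eq:X}, its label is $-sm'+o(m)$. In the remaining $m-m'$ steps the label has to decrease by $s(m-m')+o(m)$, which is possible since $0<s<1$. By \eqref{eq:X} and \eqref{eq:crude}, this costs at most $4\delta m/\rho+o(m)$. As $\delta$ is arbitrary, the claim follows.

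\emph{Step 3.} Fix $\eps>0$ and a large $m$ with $\E\Gamma(0,0)\le\eps m$. Let $N\to\infty$ along multiples of $m$, and put $K=\lfloor\rho N/4m\rfloor$. For an offset $k\in\{0,\dots,m-1\}$, start $K$ threads in row $0$ at the labels $\lfloor3\rho N/8\rfloor+k+im$, $0\le i<K$. Continue them to row $N$ by concatenating the optimal threads of Step 2. These $K$ threads are disjoint because $\bar m<m$. By \eqref{eq:X}, with probability tending to $1$ they stay in $N/4\le x\le7N/8$ for all offsets.

With probability at least $3/4$ we have
$$
\sum_{0\le j<N/m}\ \sum_{x=1}^N\Gamma(x,jm)\le4\eps N^2.
$$
Different offsets use different terms of this sum. Therefore, with probability at least $1/2$, some offset gives $K$ threads inside $[1,N]^2$ of total cost at most
$$
4\eps N^2/m\le(17\eps/\rho)KN.
$$
Let $\mathcal A_N$ be the set of configurations on $[1,N]^2$ that occur on this event, and choose such threads for each of them.

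\emph{Step 4.} To \emph{remove} a thread, delete its particle from each row, and shift all particles to the right of it one unit to the left. In \eqref{eq:interlace} this deletes two consecutive terms $u\le v$ and lowers the later terms by $1$. The term after $v$ is in the same row as $u$, so it is at least $u+1$. Thus the interlacing is preserved.

In the row of vertices between these two rows of particles, the types to the left of $u$ are unchanged and those to the right of $v$ are shifted. If $u=v$, exactly one vertex disappears. Its type is $\uu$ if the thread keeps its label, and $\all$ otherwise. If $u<v$, then $v-u+1$ vertices are replaced by $v-u$ vertices, and the logarithm of the weight changes by $O(v-u)$.

Remove the $K$ threads from right to left. This maps $\mathcal A_N$ to configurations on an $(N-K)\times N$ rectangle, and it lowers the logarithm of the weight by
$$
KN\Big(\big(1-\tfrac{\bar m}{m}\big)\log w(\uu)+\tfrac{\bar m}{m}\log w(\all)+O(\eps)\Big).
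$$
The original configuration is determined by its image and the positions of the threads. There are at most $N^K=e^{o(N^2)}$ choices of their starting points. Their $KN$ increments have absolute values with sum $O(\eps)KN$, which leaves $\exp(O(\eps\log\frac1\eps)KN)$ choices.

Take the weights from Lemma \ref{lem:thermo}(a). The total weight of $\mathcal A_N$ is at least $\exp(PN^2-o(N^2))$, and that of its image is at most $\exp(PN(N-K)+o(N^2))$. Since $K/N$ has a positive limit, we obtain
$$
P\le\big(1-\tfrac{\bar m}{m}\big)\log w(\uu)+\tfrac{\bar m}{m}\log w(\all)+O\big(\eps\log\tfrac1\eps\big),
$$
with a constant independent of $m$. Letting $m\to\infty$ and then $\eps\to0$, we contradict Lemma \ref{lem:thermo}(b).
\end{proof}

\begin{lemma}\label{lem:moment}
We have $\E\ell(0)<\infty$. Also $\E\sum_Z|Z|^2<\infty$, where the sum is over the maximal ladders with bottom rung $0$.
\end{lemma}

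\begin{proof}
Let $F(J)$ be $D_n(J)$ times the row number of the bottom rung of $J$. For $z=(x,y)$ let $U(z)=yD_n(\{z,z+e_1\})$. For the outgoing jump with bottom rung $z$ we have $F(J)=U(z)+O(n)$. For the incoming jump with top rung $z$, Lemma \ref{lem:geometry}(a) gives
$$
F(J)=U(z)-\ell(J)D_n(J)+O(n).
$$
All these terms vanish unless $z\in Q_n$. Each summand on the right of \eqref{eq:parts} is $O(n)$, because a face with $\alpha=1$ is a ladder. Applying \eqref{eq:balance} to $F$, and then to $\ell D_n$, we get
$$
\E\sum_{J\ \mathrm{outgoing}}r(J)\ell(J)D_n(J)=\E\sum_zU(z)\big(r^*(z)-r(z)\big)+O(n^3)\le Cn^3.
$$

Fix $\zeta\in\Z^2$. Use this bound with $2n$ in place of $n$, and keep only the jumps with bottom rungs $z+\zeta$, $z\in Q_n$. Since $z+Q_n\subset Q_{2n}$, translation invariance gives
$$
\E\big[(D_n(0)-d(0,\zeta)-1)_+\,\ell(\zeta)\big]\le Cn,
$$
where $C$ does not depend on $\zeta$. Thus $\limsup_n\E[\delta_n\min(\ell(\zeta),M)]\le C$ for all $\zeta$ and $M$. Averaging over $\zeta$ in a large box and using the ergodic theorem, we find $\kappa\,\E\min(\ell(0),M)\le C$. Lemma \ref{lem:linear} now proves the first claim.

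By \eqref{eq:balance} and translation invariance, the length of the incoming jump with top rung $0$ is integrable too. In a ladder $Z$, either every interior rung is the bottom of an outgoing jump that reaches the top of $Z$, or every interior rung is the top of an incoming jump that reaches the bottom of $Z$. These jumps have total length at least $|Z|(|Z|-1)/2$. A rung is interior to at most one maximal ladder, so the second claim follows by translation invariance.
\end{proof}

In particular, the number of incoming and outgoing jumps whose rectangles contain a given vertex is integrable. Put $q_\sigma(J)=r^*(J)$ if $J$ is incoming for $\sigma$, $q_\sigma(J)=-r(J)$ if it is outgoing, and $q_\sigma(J)=0$ otherwise. Define
$$
\theta(J)=D_n(J)/n,\qquad V_n(\sigma)=\sum_Jq_\sigma(J)\theta(J).
$$
Thus $V_n$ is the error in the stationarity equation for the rates $\theta(J)r(J)$.

\begin{lemma}\label{lem:L2}
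We have $\sup_n\E V_n^2<\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the number of pairs $(J,J')$ of jumps, each incoming or outgoing for $\sigma$, with $R(J)\subset Q_n$ and $d(R(J),R(J'))\le8$. A maximal ladder $Z$ contains the rectangles of at most $2|Z|$ such jumps. By translation invariance, the inequality $2|Z||Z'|\le|Z|^2+|Z'|^2$, and Lemmas \ref{lem:geometry}(b) and \ref{lem:moment}, we have $\E\mathcal N\le Cn^2$. It remains to prove that $\E V_n^2\le Cn^{-2}\E\mathcal N$. We expand the square and split the pairs of jumps into two classes.

\emph{Pairs whose rectangles meet.} For a jump $J=(\sigma,\sigma')$ let $B_\sigma(J)$ be the sum of $q_\sigma(J')$ over all $J'$ whose rectangles meet $R(J)$. We claim that $B_\sigma(J)=B_{\sigma'}(J)$. Indeed, by \eqref{eq:div} the sum of $r^*(z)-r(z)$ over a large box depends only on the edges near its boundary, so it is the same for $\sigma$ and $\sigma'$. The jumps with rectangles disjoint from $R(J)$ contribute equally to the two sums, and the claim follows.

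Now write
$$
\theta(J)\theta(J')=\tfrac12\theta(J)^2+\tfrac12\theta(J')^2-\tfrac12\big(\theta(J)-\theta(J')\big)^2.
$$
The first two terms contribute $\E\sum_Jq_\sigma(J)\theta(J)^2B_\sigma(J)$ to $\E V_n^2$. This sum converges absolutely by Lemma \ref{lem:moment}, and it vanishes by \eqref{eq:balance} and the claim. The third term is $O(n^{-2})$ by Lemma \ref{lem:geometry}(a), and it vanishes unless one of the rectangles lies in $Q_n$. So it contributes $O(n^{-2}\E\mathcal N)$.

\emph{Pairs with disjoint rectangles.} Such jumps commute and do not affect each other's rates. Each pair therefore sits at one corner of a square of four states. The square is generated from its initial state $\sigma$ by two outgoing jumps $J_1,J_2$, with rectangles $R_1,R_2$. Let $J_1'$ be the jump in $R_1$ made after $J_2$, and define $J_2'$ similarly. Using \eqref{eq:balance} once or twice, we move the contributions of the other three corners to the initial one. The total is
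$$
\E\sum_{J_1,J_2}r(J_1)r(J_2)\big(\theta(J_1)-\theta(J_1')\big)\big(\theta(J_2)-\theta(J_2')\big).
$$
Each term is $O(n^{-2})$, and it vanishes unless $R_1\subset Q_n$. We show that it also vanishes unless $d(R_1,R_2)\le8$.

Suppose that $\theta(J_1)\ne\theta(J_1')$, that is, $J_2$ changes $D_n(R_1)$. In the state with the smaller value, a shortest path from $R_1$ to the complement of $Q_n$ must use a ladder that meets $R_2$. So in this state $D_n(R_1)\ge d(R_1,R_2)+D_n(R_2)-2$. By Lemma \ref{lem:geometry}(a), in the state $\sigma$ we have
$$
D_n(R_1)\ge d(R_1,R_2)+D_n(R_2)-8.
$$
If also $\theta(J_2)\ne\theta(J_2')$, the same holds with the indices exchanged. Adding the two inequalities gives $d(R_1,R_2)\le8$.
\end{proof}

For a function $f$ of finitely many edges, let
$$
\LL f(\sigma)=\sum_{J=(\sigma,\sigma')}r(J)\big(f(\sigma')-f(\sigma)\big).
$$
By Lemma \ref{lem:moment}, this sum converges absolutely in $L^1(\mu)$.

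\begin{lemma}\label{lem:generator}
For every such $f$ we have $\E\LL f=0$.
\end{lemma}

\begin{proof}
For the outgoing jump with a fixed bottom rung $z$, we have $|\theta(J)-\delta_n|\le(d(0,z)+1)/n\to0$. By \eqref{eq:balance} and dominated convergence,
$$
\E\big[V_n(f-\E f)\big]=\E\sum_{J=(\sigma,\sigma')}r(J)\theta(J)\big(f(\sigma')-f(\sigma)\big)=\E[\delta_n\LL f]+o(1).
$$
Apply this to the average $f_k$ of the translates of $f$ by vectors from $Q_k$. Since $\delta_n\le2$, the Cauchy--Schwarz inequality and Lemma \ref{lem:L2} give
$$
\kappa\,|\E\LL f|\le C\|f_k-\E f\|_{L^2}+2\|\LL f_k-\E\LL f\|_{L^1}.
$$
The right-hand side tends to $0$ as $k\to\infty$ by the ergodic theorem, and $\kappa>0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For arbitrary positive weights, the dynamics $\mathcal D$ preserves every nondegenerate translation invariant Gibbs measure of the six vertex model on $\Z^2$.
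\end{theorem}

\begin{proof}
We may assume that the measure $\mu$ is ergodic and $0<s<1$. If $\rho\in\{0,1\}$, there are no admissible rungs and nothing to prove. So let $0<\rho<1$.

We construct an auxiliary process in $Q_n$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by the height differences in $Q_n$. The process obeys the inner clocks. In addition, for each nonzero function $g$ on $Q_n$, it adds $g$ to the height, using independent randomness, at the rate
$$
\E\Big[\sum r(J)\ \Big|\ \mathcal F_n\Big]
$$
evaluated at its current state. Here the sum is over the outgoing jumps that are not triggered by inner clocks and change $h|_{Q_n}$ by $g$. These rates are finite by Lemma \ref{lem:moment}.

The height differences of this process form a finite Markov chain on the configurations of positive $\mu$-probability, with generator $f\mapsto\E[\LL f\,|\,\mathcal F_n]$. By Lemma \ref{lem:generator}, the marginal of $\mu$ is stationary for it. In particular, the expected number of changes of height at any face up to time $T$ equals $T\,\E[r(0)\ell(0)]<\infty$.

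Thus Lemma \ref{lem:compare} applies to the family that consists of the auxiliary process and the restriction of $\mathcal D$. On any fixed box the two agree up to time $T$, with probability tending to $1$ as $n\to\infty$. Hence the state of $\mathcal D$ at time $T$ has law $\mu$.
\end{proof}

\begin{remark}
Nondegeneracy excludes only the cases where the dynamics is undefined or trivial. If $s\in\{0,1\}$, each vertical line is entirely occupied or entirely empty. Unless all lines are alike, some column consists of admissible rungs. Its jumps never end, and they flip each of its vertical edges at an infinite total rate.
\end{remark}

\section{The drift}

Let $\mu$ be an ergodic Gibbs measure with slope $(s,\rho)\in(0,1)^2$. Let $j_+$ and $j_-$ be the contributions of the jumps to the right and to the left to $\E[r(0)\ell(0)]$. They are finite by Lemma \ref{lem:moment}. By translation invariance, they are the mean rates at which the height of a given face goes up and down. Theorem \ref{th:main} gives
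$$
\E\big(h_t(0)-h_0(0)\big)=v(\mu)\,t,\qquad v(\mu)=j_+-j_-.
$$

\begin{lemma}\label{lem:currents}
We have $|sj_+-(1-s)j_-|\le C$, where $C$ depends only on $a:b:c$.
\end{lemma}

\begin{proof}
Let $z_*=(2n,0)$ and $U=\chi u$, where
$$
\chi(z)=(1-|z|_\infty/n)_+,\qquad u(z)=h(z-e_2)-h(z_*)-\lambda_p(z-z_*).
$$
For a jump $J=(\sigma,\sigma')$ of length $\ell$, let $z$ and $z'$ be its bottom and top rungs. By \eqref{eq:balance},
$$
\E\sum_zU(z)\big(r^*(z)-r(z)\big)=\E\sum_{J\ \mathrm{outgoing}}r(J)\big(U_{\sigma'}(z')-U_\sigma(z)\big).
$$
The Lipschitz constant of $U$ is bounded by an absolute constant. By \eqref{eq:parts}, the left-hand side is at most $Cn^2$ in absolute value.

On the right, only jumps with $z$ or $z'$ in $Q_n$ matter. By \eqref{eq:rule}, the increment $u_{\sigma'}(z')-u_\sigma(z)$ equals $1-s\ell$ for a jump to the right and $(1-s)\ell-1$ for a jump to the left. The difference $U_{\sigma'}(z')-U_\sigma(z)$ equals $\chi(z)$ times this increment, up to an error of order
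$$
\ell\,\Big(\min(1,\ell/n)+n^{-1}\max_{Q_n}|u|\Big).
$$
By \eqref{eq:lln} and Lemma \ref{lem:moment}, the errors contribute $o(n^2)$. Since $\sum\chi$ is of order $n^2$, the lemma follows.
\end{proof}

\begin{theorem}\label{th:drift}
For arbitrary positive weights, the drift $v(\mu)$ is unbounded from above and from below on the ergodic Gibbs measures with slopes in $(0,1)^2$.
\end{theorem}

\begin{proof}
For small $\zeta>0$ consider the weights
$$
w(\nul)=w(\uu)=w(\ru)=1,\qquad w(\ur)=\gamma\zeta,\qquad w(\rr)=\frac ba\,\zeta,\qquad w(\all)=\frac ab\,\zeta.
$$
They give the prescribed ratios $a:b:c$. Let $\mu$ be an ergodic maximizer in the variational principle; it is Gibbs. Let $(s,\rho)$ be its slope and put $A=\E\alpha(0)$. The constants below do not depend on $\zeta$.

Reflecting the states \eqref{eq:family} in the diagonal, we get $P\ge\log(\gamma\zeta L)/2L$. With $L=\lceil e/\gamma\zeta\rceil$ this gives $P\ge c_0\zeta$ for some $c_0>0$.

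Next we bound the entropy of $\mu$. The vertical edge below the left end of a maximal horizontal segment of occupied rungs is occupied, and the one below its right end is empty. So we can mark one face with $\alpha=1$ just below each segment. Up to $O(N\log N)$ bits of boundary data, a configuration on $[1,N]^2$ is recovered row by row from two strings. The first has one bit for each face with $\alpha=1$, which tells whether it is marked. The second has two bits for each occupied rung, which tell whether it lies above a marked face and whether it ends its segment.

For typical configurations, the first string has length $(A+o(1))N^2$ and at most $(s+o(1))N^2$ ones, and the second has length $(2s+o(1))N^2$. Hence the entropy per vertex is at most $s\log(4e(A+s)/s)$, read as $0$ if $s=0$. The mean of $\log w$ is at most $s\log(\bar r\zeta)$. Therefore
$$
c_0\zeta\le P\le s\log\frac{C\zeta(A+s)}{s}\le C\zeta(A+s).
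$$
It follows that $0<s\le2C\zeta$ and $A+s\ge c_0/C$. So $s\to0$ as $\zeta\to0$, while $A$ stays bounded away from $0$. In particular $0<\rho<1$ for small $\zeta$.

With probability $A/2$, the face $0$ has an occupied left side and an empty right side. Let $K=\lfloor A/4s\rfloor$. With probability at least $A/2-Ks\ge A/4$, this happens and the rungs $0,e_2,\dots,(K-1)e_2$ are empty. Then the rung $0$ admits a jump to the right of length at least $K$. Thus $j_+\to\infty$ as $\zeta\to0$, and by Lemma \ref{lem:currents}
$$
v(\mu)\ge\frac{(1-2s)j_+-C}{1-s}\to\infty.
$$
The dual measures are Gibbs for the same $a:b:c$ and have the opposite drift.
\end{proof}

\end{document}
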